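\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand\KK{\mathbf{K}} \newcommand\LL{\mathbf{L}}
\newcommand\OO{\mathcal{O}} \newcommand\YY{\mathcal{Y}}
\newcommand\QQ{\mathbb{Q}} \newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}} \newcommand\PP{\mathbb{P}}
\newcommand\mm{\mathfrak{m}} \newcommand\oY{\overline{Y}}
\DeclareMathOperator{\Aut}{Aut} \DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Pic}{Pic} \DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\GL}{GL} \DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\mult}{mult} \DeclareMathOperator{\ord}{ord}
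\DeclareMathOperator{\dv}{div} \DeclareMathOperator{\Gal}{Gal}

\begin{document}

\title[The cone conjecture in relative dimension two]{On automorphisms and the cone conjecture for Calabi--Yau fibrations of relative dimension two in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the cone conjecture for the nef cone of every strongly $F$-regular Calabi--Yau fibration of relative dimension at most two, over a base of any dimension and in every positive characteristic. The automorphism group acts on the relative N\'eron--Severi space through a finitely presented group. The generic fibre is not assumed to be smooth. We also show that a smooth projective $n$-fold with semi-ample canonical divisor and Kodaira dimension at least $n-2$ has only finitely many smooth minimal models up to isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

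The cone conjecture of Morrison \cite{Mo93} was extended to fibre spaces by Kawamata \cite{Ka97} and to pairs by Totaro \cite{To10}. A \textit{Calabi--Yau fibration} $f\colon (X,\Delta)\to S$ is a projective morphism of normal quasi-projective varieties with $f_*\OO_X=\OO_S$, where $(X,\Delta)$ is a $\QQ$-factorial klt pair and $K_X+\Delta$ is numerically trivial over $S$. We write $\Nef^e(X/S)\subset N^1(X/S)$ for the cone of effective nef classes.

\begin{conjecture}[Cone conjecture]\label{conj}
For a Calabi--Yau fibration, there is a rational polyhedral cone $\Pi$ such that $\Nef^e(X/S)$ is the union of the cones $g^*\Pi$ with $g\in\Aut(X/S,\Delta)$, and the interiors of $\Pi$ and $g^*\Pi$ meet only if $g^*=\mathrm{id}$.
\end{conjecture}

Over the complex numbers, Totaro \cite{To10} settled the case of surfaces. Fibrations of relative dimension at most two were studied by Kawamata \cite{Ka97} for threefolds, and in any dimension in \cite{LZ25, Li23, MS24, Xu24}, by means of the minimal model program.

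In positive characteristic, the conjecture was proved for abelian varieties by Prendergast-Smith \cite{Pr12} and for K3 surfaces in odd characteristic by Lieblich--Maulik \cite{LM18} (see \cite{BLL20} for non-closed fields). Wang \cite{Wa19} proved it for Enriques surfaces in odd characteristic, together with the finite generation of their automorphism groups. Recently Brandhorst--Martin--Schnieders \cite{BMS26} treated Enriques surfaces over every perfect field and obtained finite presentation. In all of these results $S$ is a point. We allow an arbitrary base, and any Calabi--Yau surface as the generic fibre.

\begin{theorem}\label{cone}
Let $f\colon(X,\Delta)\to S$ be a Calabi--Yau fibration over an algebraically closed field of characteristic $p>0$, with $\dim X-\dim S\le 2$. Assume that $(X,\Delta)$ is strongly $F$-regular, for instance that $X$ is smooth and $\Delta=0$. Then Conjecture \ref{conj} holds for $f$.
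\end{theorem}

\begin{theorem}\label{finiteness}
Under the same assumptions, the image of $\Aut(X/S,\Delta)$ in $\GL(N^1(X/S))$ is finitely presented. If the generic fibre is a K3 surface or an Enriques surface, then $\Aut(X/S,\Delta)$ itself is finitely presented.
\end{theorem}

Wang's two theorems are the case where $S$ is a point, $X$ is an Enriques surface and $p$ is odd. The proof also gives the following result, whose counterpart in characteristic zero is due to Li \cite{Li23}.

\begin{theorem}\label{models}
Let $X$ be a smooth projective variety over an algebraically closed field of characteristic $p>0$. If $K_X$ is semi-ample and $\kappa(X)\ge\dim X-2$, then up to isomorphism there are only finitely many smooth projective varieties birational to $X$ with nef canonical divisor.
\end{theorem}

\begin{remark}
Strong $F$-regularity is the usual substitute for the klt condition in characteristic $p$, and it is a stronger condition. We do not treat arbitrary klt total spaces, nor the version of the conjecture for the movable cone.
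\end{remark}

Two difficulties separate Theorem \ref{cone} from the earlier results. First, the generic fibre $Y$ lives over an imperfect field and may be geometrically non-normal, so no Torelli theorem applies to it. Second, automorphisms of $Y$ act on $X$ only birationally, and the minimal model program is not available to control them (see \cite{Wal26} for the situation in dimension four).

Section \ref{sec2} contains preliminaries. Section \ref{sec3} supplies a bound for the lengths of extremal curves. In Section \ref{sec4} we treat $Y$ by bounding the heights of its projective embeddings. In Section \ref{sec5} we bound the singularities of a fixed divisor uniformly over all relevant birational models of $X$. Together with a finiteness theorem for monomial ideals, this takes the place of termination of flips, and the three theorems follow.

\medskip\noindent{\bf Conventions.} We fix an algebraically closed field $k$ of characteristic $p>0$. We write $n=\dim X$, $q=p^e$, and $F$ for the absolute Frobenius. Boundaries are effective $\QQ$-divisors. On a variety over $S$, numerical notions are relative to $S$ and curves lie in closed fibres. A \textit{divisorial valuation over $X$} is a positive multiple of $\ord_E$, where $E$ is a prime divisor on a normal variety with a birational morphism to $X$. Its log discrepancy with respect to $(X,\Delta)$, extended homogeneously, is denoted by $A(v)$.

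\section{Preliminaries}\label{sec2}

Let $C$ be an open convex cone whose closure contains no line, in a real vector space with a lattice. Let $C^+$ be the convex hull of the rational points of $\overline C$. A linear group $\Gamma$ preserving $C$ and the lattice is of \textit{polyhedral type} if, for some rational polyhedral cone $\Pi\subset C^+$, the set $\Gamma\cdot\Pi$ contains all rational points of $C$. It then contains $C$, because the translates of $\Pi$ are locally finite in $C$ by \cite[Theorem 3.8]{Lo14}.

\begin{theorem}[{Looijenga, \cite[Section 4]{Lo14}}]\label{loo}
If $\Gamma$ is of polyhedral type, then $\Gamma\cdot\Pi=C^+$, there is a rational polyhedral fundamental domain in $C^+$, and $\Gamma$ is finitely presented. The stabilizer of a face of $C^+$ is of polyhedral type on that face.
\end{theorem}

A cone in $\RR^N_{\ge0}$ is called \textit{$c$-admissible} if it is cut out there by a possibly infinite set of inequalities $z\cdot a\ge0$, with $z\in\ZZ_{\ge -c}^N$.

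\begin{lemma}\label{mac}
Every $c$-admissible cone is rational polyhedral. In an infinite sequence of $c$-admissible cones in $\RR^N_{\geq 0}$, some term contains another term.
\end{lemma}

\begin{proof}
The vectors $z\in\ZZ^N_{\ge-c}$ which are nonnegative on the cone form, after a shift, the set of exponents of a monomial ideal. The finitely many generators of this ideal cut out the cone. Among infinitely many monomial ideals, one contains another by Maclagan's theorem \cite{Ma01}.
\end{proof}

Let $\Omega$ be a separably closed field with a finite $p$-basis $t_1,\dots,t_d$. Define functions $\lambda_i\colon\Omega\to\Omega$, for $i\in\{0,\dots,p-1\}^d$, by $a=\sum_i\lambda_i(a)^pt^i$.

\begin{theorem}[{Delon, \cite{De88,De98}}]\label{delon}
Consider an equivalence relation on $\Omega^N$ defined by a first-order formula in the language of rings. Its classes are the nonempty fibres of a map $\iota\colon\Omega^N\to\Omega^{N'}$ which, on each of finitely many pieces, is built from the coordinates and the $t_j$ by field operations and the $\lambda_i$.
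\end{theorem}

This is elimination of imaginaries, combined with the description of definable functions.

An affine pair $(\Spec R,\Delta)$ is \textit{strongly $F$-regular} if for each nonzero $c\in R$ there is, for some $e>0$, an $R$-linear map $F^e_*R(\lceil(q-1)\Delta\rceil)\to R$ sending $c$ to $1$. It is \textit{sharply $F$-pure} if this holds for $c=1$; it then holds for infinitely many $e$. Both notions are local. Let $(X,\Delta)$ be $\QQ$-factorial and strongly $F$-regular. It remains strongly $F$-regular, hence klt, after adding a small multiple of an effective divisor (see \cite{HW02,SS10}). So for each divisor $D$ there is a constant $N_D$ with
\begin{equation}\label{skoda}
|v(D)|\le N_D\,A(v)\quad\text{for all divisorial valuations $v$ over $X$.}
\end{equation}

\begin{lemma}\label{unif}
Let $(X,\Delta)$ be $\QQ$-factorial and strongly $F$-regular.

{\rm (1)} Only finitely many exceptional divisors $E$ over $X$ have $A(\ord_E)\le1$.

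{\rm (2)} There is $\varepsilon_0>0$ such that $(X,\Delta+D)$ is sharply $F$-pure for every effective $\QQ$-divisor $D$ with $v(D)\le\varepsilon_0A(v)$ for all $v$.
\end{lemma}

\begin{proof}
We may assume $X=\Spec R$. Choose a finite separable morphism $\pi\colon X\to\mathbb A^n=\Spec T$, with ramification divisor $\mathrm{Ram}$. Let $v=\ord_E$ have restriction $w$ to $k(\mathbb A^n)$, ramification index $e_v$ and different exponent $d_v\ge e_v-1$. The Hurwitz formula gives
\begin{equation}\label{hur}
A(v)+v(\Delta+\mathrm{Ram})=A_{\mathbb A^n}(w)+d_v+1-e_v .
\end{equation}

(1) Suppose that $v_i=\ord_{E_i}$ is an infinite sequence of distinct such valuations. By \eqref{skoda}, the integers $v_i(\phi)$ are bounded for each $\phi\in k(X)^\times$. Fix a non-principal ultrafilter. There is then a $\ZZ$-valued valuation $v_\infty$ such that, for each $\phi$, we have $v_i(\phi)=v_\infty(\phi)$ for almost all $i$. In particular, if $v_\infty$ has a centre on an affine model, then so does almost every $v_i$. The same holds for the restrictions $w_i$ and $w_\infty$.

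Blow up the centres of $w_\infty$ successively, shrinking around their generic points. If this can be done $m$ times with centres of codimension at least two, we obtain a smooth affine model whose Jacobian $J$ over $\mathbb A^n$ has $w_\infty(J)\ge m$. Then $A_{\mathbb A^n}(w_i)\ge m$ for almost all $i$. But $A_{\mathbb A^n}(w_i)$ is bounded by \eqref{skoda} and \eqref{hur}. Hence $w_\infty$, and so $v_\infty$, is trivial or divisorial.

Thus $v_\infty$ has a centre on a smooth affine model $U\to X$ which is an open immersion outside a smooth prime divisor $E$ (possibly empty), and whose crepant boundary is $bE$ with $b<1$. Divisors which are exceptional over $U$ have log discrepancy greater than $1$. So $E_i=E$ for almost all $i$, a contradiction.

(2) Let $\theta\in R$ be a primitive element with minimal polynomial $P$. If $v=\ord_E$ lies over $\ord_y$ for a closed point $y\in\mathbb A^n$, then
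\[ d_v\le v(P'(\theta))\le e_v\ord_y(\operatorname{disc}P). \]
By \eqref{hur}, $A(v)$ is bounded independently of $y$. Taking norms, we get $\mult_y\pi_*D\le C\varepsilon_0$ with $C$ independent of $y$ and $D$.

Choose $0\ne c\in R$ with $\dv c\ge\Delta$, and $\psi\colon F^{e_0}_*R(\lceil(q_0-1)\Delta\rceil)\to R$ with $\psi(c)=1$. Take $\varepsilon_0$ with $q_0C\varepsilon_0<1$. For $q\gg0$ the divisor $\Theta=\lceil qq_0\pi_*D\rceil$ has multiplicities less than $q$, so $T\to F^e_*T(\Theta)$ splits. The finite extension $T\subset R$ splits too, since $T$ is regular. We obtain a map $F^e_*R(\pi^*\Theta)\to T$ of $T$-modules sending $1$ to $1$.

By duality for $\pi$, this map lifts to an $R$-linear map to $\operatorname{Hom}_T(R,T)$, whose image contains an element $\sigma$ with $\sigma(1)=1$. We need an image containing a fixed element, and for this we use all of $R$ as follows. Choose $0\ne c_1\in T$ such that $\pi$ is \'etale and $R$ is free over $T[1/c_1]$, with a basis $r_1,\dots,r_l\in R$, and such that the dual basis $r_i^*$ for the trace form satisfies $c_1r_i^*\in R$. Then $r_1^q,\dots,r_l^q$ is also a basis, with dual basis $(r_i^*)^q$. Hence $c_1^qR\subset\bigoplus Tr_i^q$. A splitting $\sigma_0\colon F^e_*T(\Theta)\to T$ extends to a $k(X)$-linear map $\sigma_1\colon F^e_*k(X)\to k(X)$ by
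\[ \sigma_1\Big(\sum a_ir_i^q\Big)=\sum\sigma_0(a_i)r_i . \]
We have $\sigma_1(1)=1$, and $c_1\sigma_1$ maps $F^e_*R(\pi^*\Theta)$ into $R$. The element $c_1$ depends only on $\pi$, so we may assume from the start that $\dv c\ge\Delta+\dv c_1$. Then $c\sigma_1$ maps $F^e_*R(q\lceil\Delta\rceil+\pi^*\Theta)$ into $R$ and sends $1$ to $c$. Since $\pi^*\pi_*D\ge D$, composing with $\psi$ gives a splitting of $R\to F^{e+e_0}_*R(\lceil qq_0(\Delta+D)\rceil)$.
\end{proof}

Finally, we recall the bend-and-break theorem of Miyaoka--Mori \cite[Theorem II.5.8]{Ko96}. Let $V$ be a normal projective variety of dimension $d$ over an algebraically closed field. Let $\gamma$ be a product of $d-1$ ample divisors with $K_V\cdot\gamma<0$, and let $M$ be a nef $\RR$-divisor. Then $V$ contains a curve $C$ with
\begin{equation}\label{bb}
M\cdot C\le 2d\,\frac{M\cdot\gamma}{-K_V\cdot\gamma}.
\end{equation}

\section{Lengths of extremal curves}\label{sec3}

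In this section $X$ is normal, $\QQ$-factorial and projective over $S$. The next proof combines the cutting method of Cascini--Tanaka--Xu \cite{CTX15} with Schwede's $F$-adjunction \cite{Sc09}.

\begin{proposition}\label{length}
Let $(X,B)$ be sharply $F$-pure and let $H$ be an ample $\RR$-divisor. If $L=K_X+B+H$ is nef but not ample, then there is a curve $C$ with $L\cdot C=0$ and $H\cdot C\le3n$.
\end{proposition}

\begin{proof}
By the Nakai--Moishezon criterion for $\RR$-divisors \cite{Bi17}, some closed fibre $X_s$ contains a subvariety $V$ of dimension $d>0$ with $L^d\cdot V=0$. Take $V$ maximal in $X_s$, and shrink $S$ to an affine neighbourhood of $s$. Let $(R,\mm)$ be the local ring of $X$ at the generic point of $V$, and let $\mm$ have $b$ generators. Fix $\delta>0$ and a norm on $N^1(X/S)$.

\medskip\noindent\textit{Step 1.} We construct sections $f_1,\dots,f_l$ of line bundles on $X$ which generate an $\mm$-primary ideal. Begin with generators $f_1,\dots,f_{l_0}\in\OO(S)$ of the ideal of $s$. Suppose that $\mathfrak a=(f_1,\dots,f_{i-1})$ has a minimal prime $\mathfrak p\neq\mm$. It defines a subvariety $W$ with $V\subsetneq W\subset X_s$, so $L|_W$ is big.

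On the blow-up of $W$ along $V$, with exceptional divisor $E$, the class $L-\eta_iE$ is big for some rational $\eta_i>0$. The same holds with $L$ replaced by a suitable ample $\QQ$-divisor $L_i$ with $\|L_i-L\|\le2^{-i}\eta_i\delta$. By Serre vanishing, for large divisible $N$ there is $\sigma\in H^0(X,NL_i)$ lying in $\mm^{N\eta_i}+\mathfrak p$ but not in $\mathfrak p$. There is also $h\in H^0(X,NL_i)$ lying in all other minimal primes of $\mathfrak a$ but not in $\mathfrak p$. Then $h\sigma\in\mm^{N\eta_i}+\sqrt{\mathfrak a}$. Raising $h\sigma$ to a large power of $p$, we obtain
\[ f_i\in H^0(X,N_iL_i),\qquad f_i\in\mm^{N_i\eta_i/2}+\mathfrak a,\qquad f_i\notin\mathfrak a . \]
The process stops because $R$ is Noetherian.

\medskip\noindent\textit{Step 2.} For infinitely many $q$ there is a map $\varphi\colon F^e_*\mathcal M\to\OO_X$, surjective at $\mm$, where $\mathcal M$ is a line bundle of class $-q(K_X+B)+O(1)$. Indeed, the local splittings given by sharp $F$-purity are sections of $\OO_X(\lfloor(1-q)(K_X+B)\rfloor)$. Up to twists by Cartier multiples of $K_X+B$ there are finitely many such sheaves, and one ample twist makes all of them globally generated.

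The ideal $I=\{g\in R\mid\varphi(gR)\subset\mm\}$ is proper and contains $\mm^{bq}$. Put $g_0=1$ and $g_i=g_{i-1}f_i^{t_i}$, with $t_i\ge0$ maximal such that $g_i\notin I$. Then $(f_1,\dots,f_i)g_i\subset I$. It follows that $t_iN_i\eta_i/2<bq$ for $i>l_0$.

A fixed power of $\mm$ lies in $(f_1,\dots,f_l)$. Multiplying $g_l$ by a bounded number of fixed sections generating $\mm$, we therefore get a section $g\notin I$ with $\mm g\subset I$. The map $\varphi(g\,\cdot)\colon F^e_*\mathcal M'\to\OO_X$ induces a nonzero map $F^e_*(\mathcal M'|_V)\to\OO_V$. Here
\[ \|-q^{-1}\mathcal M'-(K_X+B+tL)\|\le2b\delta+O(1/q) \]
for some $t\ge0$ depending on $q$. Such a map extends to the normalization $V^\nu$ (see \cite[Section 7]{BlS13}). By duality, $(1-q)K_{V^\nu}-\mathcal M'|_{V^\nu}$ is linearly equivalent to an effective divisor.

\medskip\noindent\textit{Step 3.} Let $r<d$ be maximal with $L^r\cdot H^{d-r}\cdot V>0$, and put $\gamma=L^r\cdot H^{d-r-1}$ on $V^\nu$. Then $L\cdot\gamma=0$. Letting $q\to\infty$ and then $\delta\to0$, we find $K_{V^\nu}\cdot\gamma\le-H\cdot\gamma<0$.

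Approximate $\gamma$ by products of ample $\QQ$-divisors and apply \eqref{bb} to $M=H+mL$. For every $m>0$ this gives a curve $C_m\subset V$ with $(H+mL)\cdot C_m\le3n$. These curves have finitely many numerical classes, so one of them is $L$-trivial.
\end{proof}

\begin{corollary}\label{adm}
Assume $K_X+\Delta\equiv0$. Let $B_1,\dots,B_N$ be effective divisors such that each $(X,\Delta+\varepsilon B_i)$ is sharply $F$-pure, where $\varepsilon>0$. Let $m$ be a positive integer with $mB_i\cdot C\in\ZZ$ for all $i$ and all curves $C$. Then
\[ \Big\{a\in\RR^N_{\ge0}\ \Big|\ \sum a_iB_i\text{ is nef}\Big\} \]
is $\lceil3nm/\varepsilon\rceil$-admissible.
\end{corollary}

\begin{proof}
If $\sum a_iB_i$ is not nef, then by Straszewicz's theorem it is negative on an exposed ray $R$ of $\overline{NE}(X/S)$. Let $L_0$ be a nef class vanishing exactly on $R$. If $B_i\cdot R<0$, then $tL_0-\varepsilon B_i$ is ample for $t\gg0$. Proposition \ref{length} gives a curve $C_i$ in $R$ with $-\varepsilon B_i\cdot C_i\le3n$. The curve $C$ of least degree among the $C_i$ satisfies $B_j\cdot C\ge-3n/\varepsilon$ for all $j$. The vector $(mB_j\cdot C)_j$ separates $a$ from the cone.
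\end{proof}

\section{Finiteness on the generic fibre}\label{sec4}

Let $\KK$ be a finitely generated field of characteristic $p$, with separable closure $\KK^s$. Let $(Y,\Delta)$ be a projective klt pair over $\KK$ with $H^0(\OO_Y)=\KK$ and $K_Y+\Delta\equiv0$. Put $G=\Aut(Y,\Delta)$ and $G^s=\Aut(Y_{\KK^s},\Delta)$.

\begin{theorem}\label{generic}
If $\dim Y\le2$, there are semi-ample divisors $D_1,\dots,D_r$ on $Y$ such that every ample $\QQ$-divisor $L$ satisfies $g^*L\sim_\QQ\sum a_iD_i$ for some $g\in G$ and $a_i\in\QQ_{\ge0}$.
\end{theorem}

We use the following known facts for $\dim Y\le 2$. We have $K_Y+\Delta\sim_\QQ0$ by \cite{Ta20}. Every nef $\QQ$-divisor is numerically equivalent to a semi-ample one by \cite[Theorem 1.2]{BS22}. The group $\Pic Y$ is finitely generated (see \cite{Kah06}). If $\oY$ is the normalization of $(Y_{\overline\KK})_{\mathrm{red}}$, then $K_Y|_{\oY}\sim K_{\oY}+C$ with $C\ge0$, and $C\ne0$ unless $Y$ is geometrically normal \cite{Ta18}.

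\medskip
\textit{Until the proof of Theorem \ref{generic}, we assume that $Y$ is a regular surface and that $\mult_y\Delta<1$ at every point.} These assumptions persist under separable algebraic extensions of $\KK$.

\begin{lemma}\label{free}
Given $c$, there is $m$ such that $|mL|$ is free for all ample divisors $L$ with $L^2\le c$, and very ample if $\KK$ is finite. The numbers $\Delta\cdot L$ are bounded.
\end{lemma}

\begin{proof}
On $\oY$ we have $0\le\Delta\cdot L\le-K_{\oY}\cdot L\le4L^2$, the last inequality by \eqref{bb}. So the pairs $(\oY,L)$ have finitely many Hilbert polynomials. Polarized normal surfaces with a given Hilbert polynomial are bounded \cite[Theorem 2.1.2]{Ko85}. Hence a fixed multiple of $L$ is very ample on $\oY$.

Since $Y$ is normal, $\oY\to Y_{\overline\KK}$ is a finite universal homeomorphism, and an isomorphism if $\KK$ is finite. A fixed power of the Frobenius of $Y_{\overline\KK}$ factors through it, and the lemma follows.
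\end{proof}

The next proof follows the pattern of Arakelov--Parshin: bounded height implies finiteness. To bound the height we use Keeler's regularity argument \cite{Ke08} and a comparison of thresholds in the manner of Popa--Schnell \cite{PS14} and Ejiri \cite{Ej23}.

\begin{proposition}\label{polar}
Given $c$, the ample divisors $L$ on $Y$ with $L^2\le c$ lie in finitely many $G^s$-orbits of $\Pic(Y_{\KK^s})_\QQ$.
\end{proposition}

\begin{proof}
If $\KK$ is finite, this follows from Lemma \ref{free}, because there are finitely many embedded pairs of bounded degree. Otherwise let $t_1,\dots,t_d$ be a separating transcendence basis of $\KK/\mathbb F_p$. It is a $p$-basis of $\KK$ and of $\KK^s$. By Lemma \ref{free}, after changing $c$ we may assume that $L=\pi^*\OO(1)$ for a finite morphism $\pi\colon Y\to\PP^2_\KK$.

An effective $D\sim_\QQ L$ satisfies $\mult_yD\le\mult_{\pi(y)}\pi_*D\le c$. Fix a rational $0<\varepsilon<1$ with $\mult_y\Delta+\varepsilon c<1$ for all $y$.

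Fix $j$ and put $k_j=\mathbb F_p(t_i: i\ne j)$. Let $T$ be the regular projective curve over $k_j$ with function field $\KK$. For $a\in\KK$, let $h_j(a)$ be the degree of its polar divisor on $T$. Choose a normal projective model $\YY\to T$ of $Y$, and extend $\Delta$ and $L$ by taking closures. Write $K_\YY+\Delta+V\sim_\QQ0$ with $V$ vertical. Choose a divisor $\Phi$ on $T$ which is at least the polar divisor of $t_j$ and satisfies $V+\Phi\ge0$ on $\YY$. The choices of $\YY$, $V$ and $\Phi$ do not depend on $L$.

\medskip\noindent\textit{Step 1: thresholds.} Define real numbers $\alpha\le\beta$ by
\begin{align*}
\alpha&=\inf\{a\in\QQ\mid\text{some multiple of $L+a\Phi$ has a nonzero section on $\YY$}\},\\
\beta&=\inf\{b\in\QQ\mid\text{some multiple of $L+b\Phi$ has no base point in $Y\subset\YY$}\}.
\end{align*}
Take rational numbers $a\in(\alpha,\alpha+1)$ and $b\in(\beta,\beta+1)$, and set
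\[ N=\lceil(4-\varepsilon)b+\varepsilon a\rceil+4,\qquad M=4L+N\Phi . \]
We claim that for $Q=M$ and for $Q=K_\YY+M$, the $\KK$-span of $H^0(\YY,Q)$ is a very ample system on $Y$.

In both cases, an effective representative of $\varepsilon(L+a\Phi)$ gives
\[ Q-K_\YY\sim_\QQ(4-\varepsilon)(L+b\Phi)+3\Phi+\Xi , \]
where $\Xi\ge0$ has multiplicities less than $1$ on $Y$. Choose $l$ so divisible that $l(Q-K_\YY)\sim P+3l\Phi+l\Xi$, where $l\Xi$ and $P=l(4-\varepsilon)(L+b\Phi)$ are integral and $|P|$ has no base point in $Y$. Write $q=lx+y$ with $0\le y<l$, and put $R_y=K_\YY+y(Q-K_\YY)$. Multiplication by the equation of $xl\Xi$, followed by the trace of Frobenius, gives
\[ \tau\colon F^e_*\OO_\YY(xP+R_y+3xl\Phi)\to\OO_\YY(Q). \]
This map is surjective on the regular scheme $Y$, since $xl\Xi$ has multiplicities less than $q$ there.

As $4-\varepsilon>3$, Serre vanishing gives $H^i(Y,xP+R_y-(i+1)qL)=0$ for $i=1,2$ and $q\gg0$. So $(\pi_*F^e_*\OO_Y(xP+R_y))(-1)$ is $0$-regular, hence globally generated. Thus the $\KK$-space $W=\tau(H^0(Y,xP+R_y))$ contains $W'\cdot H^0(\PP^2,\OO(1))$, for a space $W'$ of sections generating $\pi_*\OO_Y(Q-L)$. The morphism $Y\to\PP(W')\times\PP^2$ is a closed immersion, so $W$ is very ample.

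The module $\bigoplus_xH^0(Y,xP+R_y)$ is finite over the $\KK$-algebra generated by $H^0(\YY,P)$. Hence $H^0(Y,xP+R_y)$ is spanned over $\KK$ by $H^0(\YY,xP+R_y+c'\Phi)$, with $c'$ independent of $q$. The field $\KK$ is spanned over $\KK^q$ by the sets $k_jt_j^i$ with $0\le i<q$. For $q\gg0$ we have $c'+q\le3xl$, so $H^0(Y,xP+R_y)$ is spanned over $\KK^q$ by $H^0(\YY,xP+R_y+3xl\Phi)$. Therefore $W$ is spanned over $\KK$ by elements of $H^0(\YY,Q)$. This proves the claim.

The claim gives $4\beta\le N<(4-\varepsilon)\beta+\varepsilon\alpha+9$, so $\beta-\alpha<9/\varepsilon$. Hence $N-4\alpha<c_1:=\lceil36/\varepsilon\rceil+9$, and
\begin{equation}\label{nosec}
H^0(\YY,m(M-c_1\Phi))=0\quad\text{for all }m>0.
\end{equation}

\medskip\noindent\textit{Step 2: heights.} The pairs $(Y,4L)$ have finitely many Hilbert polynomials. By Gotzmann's regularity theorem there is $u$, independent of $L$ and $j$, such that products of $u$ elements of $H^0(\YY,M)$ span $H^0(Y,4uL)$. Taking $u$ divisible enough, we also have
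\[ u(M+\Phi)\sim u(K_\YY+M)+u\Delta+u(V+\Phi). \]
Since $K_\YY+M$ has a nonzero section, $H^0(Y,4uL)$ has a basis $x_0,\dots,x_s$ in $H^0(\YY,u(M+\Phi))$ with $x_0$ vanishing on $\Delta$.

Embed $Y$ by this basis. The height on $T$ of its Chow form equals $\OO(1)^3\cdot\YY'$, where $\YY'$ is the closure of $Y$ in $\PP^s\times T$. This is at most the volume of $u(M+\Phi)$. The volume is bounded independently of $L$, since pushing forward to $T$ and using \eqref{nosec} gives
\[ h^0(\YY,mu(M+\Phi))\le h^0(Y,4umL)\cdot mu(c_1+1)\deg\Phi . \]
The Chow form of $Y\cap\{x_0=0\}$ is a specialization of that of $Y$, and the Chow forms of the components of $\Delta$ divide it. By Gauss's lemma their heights are bounded too.

\medskip\noindent\textit{Step 3: finiteness.} To $L$ and a basis of $H^0(Y,4uL)$ attach the tuple $\xi$ of Chow forms of $Y$ and of the components of $\Delta$, each scaled to have a coefficient $1$. The number $s$ and the degrees are bounded, so we may fix them. Call two tuples equivalent if they agree up to scalars and $\GL_{s+1}(\KK^s)$. Let $\iota$ be given by Theorem \ref{delon}. Then $\iota(\xi)$ has coordinates in $\KK$ and depends only on $L$. Since $Y_{\KK^s}$ is reduced, $\iota(\xi)$ determines the $G^s$-orbit of $4uL$.

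Field operations preserve boundedness of $h_j$. So do the $\lambda_i$: each is a rational section of $\mathcal Hom(F_*\OO_T,\OO_T)$, whence $h_j(\lambda_i(a))\le h_j(a)+O(1)$. Using for each $j$ the basis of Step 2, we see that every $h_j$ is bounded on the coordinates of $\iota(\xi)$. The characteristic polynomials of these coordinates over $\mathbb F_p(t_1,\dots,t_d)$ then have coefficients of bounded degree in each $t_j$. So $\iota(\xi)$ takes finitely many values.
\end{proof}

\begin{lemma}\label{lattice}
Over $\KK$ or over $\KK^s$, a group of automorphisms of $Y$ is of polyhedral type on the ample cone if and only if, for every $c$, it has finitely many orbits on the ample classes $h\in\Num Y$ with $h^2\le c$.
\end{lemma}

\begin{proof}
If $h=\sum a_ix_i$ with $x_i\ne0$ integral and nef and $a_i\ge0$, then $h^2\ge\sum a_i$. This proves necessity.

Conversely, let $C$ be an integral curve with $C^2<0$ which is not a component of $\Delta$. The number $d_C=h^0(\OO_C)$ divides all intersection numbers with $C$. Since $K_Y\cdot C\le0$, adjunction gives $C^2\in\{-d_C,-2d_C\}$. So the reflection in $C$ preserves $\Num Y$, and the primitive vector $r$ on the ray of $C$ has $r^2\mid2\operatorname{disc}\Num Y$. Hence, for some $N$, the nef cone is cut out of the closed positive cone by hyperplanes $r^\perp$ with $r\in\Num Y$ and $-N\le r^2<0$.

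Let $\Sigma$ be a rational polyhedral fundamental domain for $O^+(\Num Y)$ on the positive cone \cite[Chapter II]{AMRT10}. Only finitely many hyperplanes $r^\perp$ with $-N\le r^2<0$ meet its interior. Indeed, for such $r$ there are integral generators $x,x'$ of $\Sigma$ with $r\cdot x=a>0$ and $r\cdot x'=-b<0$. The projection of $r$ to $\langle x,x'\rangle$ has square
\[ -\frac{(bx+ax')^2}{(x\cdot x')^2-x^2x'^2}\ \ge\ -N . \]
This bounds $a$ and $b$. The remaining component of $r$ lies in a negative definite space, so it is bounded as well.

These hyperplanes divide $\Sigma$ into finitely many cones $\Sigma_i$. Choose an interior lattice point $h_i$ in each. The ample cone is covered by those translates $\gamma\Sigma_i$, with $\gamma\in O^+(\Num Y)$, which lie in the nef cone. For these, the classes $\gamma h_i$ are ample of bounded square. Since each $h_i$ has finite stabilizer, these translates form finitely many orbits under the given group.
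\end{proof}

Let $\Aut^0$ be the identity component of the automorphism scheme of $Y$. The stabilizer of an ample numerical class has finitely many components. The points of $\Aut^0$ act trivially on $\Num\oY$ and on the abelian variety $\Pic^0(\oY)_{\mathrm{red}}$. So they act trivially on $P_0:=\ker(\Pic(Y)_\QQ\to N^1(Y))$. The descent in the next proof is in the spirit of \cite{BLL20}.

\begin{proposition}\label{descent}
The group $G$ is of polyhedral type on the ample cone of $Y$.
\end{proposition}

\begin{proof}
Choose a finite Galois extension $\KK'/\KK$ with $\Num Y_{\KK'}=\Num Y_{\KK^s}$. By Proposition \ref{polar} over $\KK'$ and Lemma \ref{lattice}, $G^s$ is of polyhedral type. Its image in $\GL(\Num Y_{\KK^s})$ is therefore finitely generated. After enlarging $\KK'$, the group $G'=\Aut(Y_{\KK'},\Delta)$ has the same image.

Suppose first that some ample line bundle has infinite stabilizer in $G'$. The Zariski closure of this stabilizer is a smooth affine group of positive dimension, so $\mathbb G_a$ or $\mathbb G_m$ acts nontrivially on $\oY$. By Borel's fixed point theorem, every curve on $\oY$ is numerically equivalent to a sum of fixed curves and orbit closures. These have bounded degree. So the nef cones of $\oY$ and $Y$ are rational polyhedral, and we are done.

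Otherwise, let $h$ be an ample class on $Y$, with stabilizer $G'_h\subset G'$. It acts with finite kernel on the lattice $\Pic(Y_{\KK'})/\mathrm{torsion}$. A subgroup of finite index acts trivially both on the numerically trivial sublattice and on the quotient by it. So $G'_h$ is finitely generated and virtually abelian, and $H^1(\Gal(\KK'/\KK),G'_h)$ is finite. The $G$-orbits of Galois-invariant classes in $G'\cdot h$ inject into this set. We conclude by Lemma \ref{lattice}.
\end{proof}

Put $\Lambda=G\cap\Aut^0(\KK)$. For $g\in\Lambda$, the class $\phi_L(g)=g^*L-L\in P_0$ is additive in $g$ and depends linearly on the numerical class of $L$.

\begin{lemma}\label{transl}
If $L$ is an ample $\QQ$-divisor, then $\phi_L(\Lambda)$ spans $P_0$.
\end{lemma}

\begin{proof}
Let $x\in P_0$. We may assume that $L$ and $x$ are integral. Apply Proposition \ref{polar} to the divisors $L+ix$ with $i\in\ZZ$. We find that a nonzero multiple of $x$ lies in $\phi_L(G^s\cap\Aut^0(\KK^s))$.

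Let $\mathbf A$ be the identity component of the Zariski closure of $G^s\cap\Aut^0(\KK^s)$. It is a smooth $\KK$-group preserving $\Delta$. It has a smooth connected central $\KK$-subgroup $\mathbf Z$ with $\mathbf A/\mathbf Z$ affine (see \cite{Br09}). The homomorphism $\phi_L\colon\mathbf A_{\overline\KK}\to\Pic^0(\oY)_{\mathrm{red}}$ takes values in an abelian variety, so $\mathbf A$ and $\mathbf Z$ have the same image. Thus $\phi_L(z)$ is a nonzero multiple of $x$ for some $z\in\mathbf Z(\overline\KK)$. Some $p^e$-th power of $z$ lies in $\mathbf Z(\KK^s)$. The product of its Galois conjugates lies in $\Lambda$ and maps to a nonzero multiple of $x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{generic}]
We first check that Proposition \ref{descent} and Lemma \ref{transl} hold without the extra assumptions. If $Y$ is a curve and $P_0\neq0$, then $\oY$ has genus one. So $Y$ is smooth, $\Delta=0$, and translations by the Jacobian suffice.

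If $Y$ is a klt surface, take its minimal resolution and repeatedly blow up points where the crepant boundary has multiplicity at least $1$. Each step extracts a divisor of log discrepancy at most $1$, so the process stops, at a pair $(Y',\Delta')$ satisfying the extra assumptions. The cone $\Nef(Y)$ is a face of $\Nef(Y')$, and its stabilizer, which contains the group $\Lambda$ of $Y'$, descends to $Y$. Also $P_0$ is the same for $Y$ and $Y'$, since $Y$ is $\QQ$-factorial. Both statements now follow, using Theorem \ref{loo} as in \cite{To10}.

Choose semi-ample divisors $D_i$ spanning a cone in $N^1(Y)$ whose $G$-translates cover the ample cone. Choose $g_1,\dots,g_s\in\Lambda$ whose images span that of $\Lambda$ in $\operatorname{Hom}(N^1(Y)_\QQ,P_0)$. After applying an element of $G$, Lemma \ref{transl} lets us write
\[ L\sim_\QQ\sum_ia_iD_i+\sum_j\tau_j\phi_L(g_j)=\sum_ia_i\Big(D_i+\sum_j\tau_j\phi_{D_i}(g_j)\Big) \]
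with $a_i\in\QQ_{\ge0}$ and $\tau_j\in\QQ$. Applying $\prod g_j^{-\lfloor\tau_j\rfloor}$, we may assume $0\le\tau_j<1$. Each bracket is then a convex combination of the finitely many semi-ample classes $(\prod_{j\in J}g_j)^*D_i$, with $J\subset\{1,\dots,s\}$.
\end{proof}

\section{Finiteness of models and the cone theorem}\label{sec5}

Let $f\colon(X,\Delta)\to S$ be a strongly $F$-regular Calabi--Yau fibration over $k$. Let $Y$ be its generic fibre over $\KK=k(S)$, and put $G=\Aut(Y,\Delta|_Y)$. The relative dimension is arbitrary up to and including Proposition \ref{finite}.

A \textit{model} is a birational map $\psi\colon X\dashrightarrow X'$ over $S$ which is an isomorphism in codimension one, with $X'$ normal, $\QQ$-factorial and projective over $S$. Two models $\psi,\psi'$ are \textit{equivalent} if $\psi'\psi^{-1}$ is an isomorphism. The negativity lemma has three standard consequences.
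\begin{itemize}
\item The map $\psi_*$ identifies $N^1(X/S)$ with $N^1(X'/S)$.
\item The pairs $(X,\Delta)$ and $(X',\psi_*\Delta)$ have the same log discrepancies.
\item If $\psi_*L$ is ample and $\psi'_*L$ is nef, then $\psi$ and $\psi'$ are equivalent.
\end{itemize}

\begin{lemma}\label{small}
A subgroup $G_0\subset G$ of finite index acts on $X$ by birational maps which are isomorphisms in codimension one and preserve $\Delta$.
\end{lemma}

\begin{proof}
Let $g\in G$. On the normalized graph of $g$, the two crepant pullbacks of $\Delta$ differ by a $\QQ$-Cartier divisor $E$ which is vertical and numerically trivial over $S$.

Let $w$ be a divisorial valuation over $S$, with uniformizer $\varpi$. Pull $E$ back to the normalized main component of the base change to the valuation ring of $w$. By Zariski's lemma it becomes a multiple of the closed fibre. So there is $c$ with $A(gv)=A(v)+c\,v(\varpi)$ for all divisorial $v$ over $w$. The infimum of $A(v)/v(\varpi)$ over these $v$ is finite, and $g$ permutes them. Hence $c=0$. Therefore $E=0$, and $G$ preserves $A$.

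Now $G$ permutes the divisors over $X$ with log discrepancy at most $1$. By Lemma \ref{unif} (1), these are the prime divisors of $X$ together with a finite set $\mathcal E$. The horizontal members of $\mathcal E$ are permuted among themselves. The vertical ones have finite orbits, because only finitely many prime divisors of $X$ lie over a given $w$. Let $G_0$ be the stabilizer of $\mathcal E$.
\end{proof}

Let $Y\to Z$ be a contraction over $\KK$. Let $\LL$ be the function field of $Z$, and let $Y'\subset X$ be the generic fibre over $\LL$. A divisor on $X$ is \textit{$\LL$-vertical} if its support misses $Y'$.

\begin{lemma}\label{integral}
For every effective divisor $H$ on $X$, there are an effective $\LL$-vertical divisor $E$ and $u_1,\dots,u_d\in k(X)^\times$ with the following property. Suppose that $s\in k(X)^\times$ satisfies $\dv s+V+bH\ge0$, where $V$ is $\LL$-vertical and $b$ is a positive integer. Then
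\[ s^m+c_1s^{m-1}+\dots+c_m=0, \]
where $c_j\in\LL[u_1,\dots,u_d]$ has degree at most $jb$, and every nonzero coefficient $\gamma$ of $c_j$ satisfies $\dv\gamma+j(V+bE)\ge0$.
\end{lemma}

\begin{proof}
Let $d=\dim Y'$; the case $d=0$ is trivial. Enlarge $H$ so that sections $1,u_1,\dots,u_d$ of $H|_{Y'}$ have no common zero and define a finite morphism $Y'\to\PP^d_\LL$. As $s\in H^0(Y',bH)$, its characteristic polynomial over $\LL(u)$ has coefficients $c_j\in\LL[u]$ of degree at most $jb$.

Let $P$ be an $\LL$-vertical prime divisor and let $w=\ord_P|_\LL$. Let $\tilde w$ be the Gauss extension of $w$ to $\LL(u)$, and let $v'$ run over the extensions of $\tilde w$ to $k(X)$. Then
\[ \ord_P(\gamma)\ge\tilde w(c_j)\ge j\min_{v'}v'(s). \]
It is therefore enough to find integers $N_P\ge0$, almost all zero, such that
\begin{equation}\label{izumi}
v'(s)\ge\ord_P(s)-N_Pb\quad\text{for all $v'$, all $b\geq 1$ and all }s\in H^0(Y',bH).
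\end{equation}
We then take for $E$ the sum of $\sum N_PP$ and the $\LL$-vertical part of $H$.

Spread $Y'$ out to an open subset $U\subset X$ which is finite over $\PP^d\times Z^\circ$, where $Z^\circ$ is a smooth variety with function field $\LL$. Since $Y'$ is geometrically irreducible, we may assume that the fibres of $U\to Z^\circ$ are geometrically irreducible. If $P$ meets $U$, then $\ord_P$ is the only extension of $\tilde w$, and $N_P=0$ works.

Fix one of the finitely many remaining $P$. By Abhyankar's inequality, $w$ and the $v'$ are divisorial. Choose a normal projective model $\mathcal W$ of $Y'$ over the valuation ring of $w$, on which $\ord_P$ and all the $v'$ correspond to components of the closed fibre. Let $\mathcal H$ be an ample Cartier divisor on $\mathcal W$ with $\mathcal H|_{Y'}\ge H|_{Y'}$. Each component, with valuation $v$ extending $w$, defines a divisorial valuation
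\[ \hat v(sz^b)=v(s)+b\,v(\mathcal H)+b \]
of the normal ring $\bigoplus_bH^0(\mathcal W,b\mathcal H)z^b$, centred at its homogeneous maximal ideal. By the Izumi--Rees theorem \cite[Theorem 1.2]{HS01}, any two divisorial valuations centred at the maximal ideal of an excellent normal local domain have bounded ratio on it.

Let $\varpi$ be a uniformizer of $w$. Multiplying $s$ by a power of $\varpi$ does not affect \eqref{izumi}. So we may assume that $s$ lies in $H^0(\mathcal W,b\mathcal H)$ and $s/\varpi$ does not. Then $\hat v(sz^b)<w(\varpi)+b$ for one component. Hence $|v(s)|=O(b)$ for all components, which gives \eqref{izumi}.
\end{proof}

Fix effective divisors $D_1,\dots,D_r$ on $X$ which are semi-ample on $Y$. Let $\mathfrak M$ be the set of models $\psi$ such that $\psi_*(V_0+\sum a_iD_i)$ is ample for some $a_i\in\QQ_{\ge0}$ and some $\QQ$-divisor $V_0$ which is vertical over $S$. The following estimate is the main step of the paper.

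\begin{proposition}\label{bound}
For every divisor $D$ on $X$ there is $N$ such that $|v(\psi_*D)|\le N\,A(v)$ for all $\psi\in\mathfrak M$ and all divisorial valuations $v$ over $X$.
\end{proposition}

\begin{proof}
Divide $\mathfrak M$ into finitely many subsets, and reorder or discard some of the $D_i$. We may then assume that $a_1\ge\dots\ge a_r>0$ for every $\psi$.

Call $D$ \textit{bounded} if the assertion holds for it. Bounded divisors form a group. If $0\le D'\le D$ and $D$ is bounded, so is $D'$. For principal divisors and pullbacks from $S$, the number $v(\psi_*D)$ does not depend on $\psi$. They are therefore bounded by \eqref{skoda}. Hence all divisors which are vertical over $S$ are bounded.

Let $Y\to Z_i$ be the contraction defined by $D_1+\dots+D_i$, and let $\LL_i$ be the function field of $Z_i$, with $\LL_0=\KK$. The divisors $D_1,\dots,D_i$ are $\LL_i$-vertical. We show by induction on $i$ that all $\LL_i$-vertical divisors are bounded. The case $i=0$ was just treated. The case $i=r$ is the proposition, since $\sum D_i$ is big on $Y$ and so $\LL_r=k(X)$.

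Assume the statement for $i-1$. Apply Lemma \ref{integral} to $\LL_{i-1}$ and $H=D_i+\dots+D_r$. Given $\psi\in\mathfrak M$ and $v$, take $l$ sufficiently divisible and put
\[ V=l\Big(V_0+\sum_{j<i}a_jD_j\Big),\qquad M=l\sum_{j\ge i}a_jD_j,\qquad b=la_i . \]
Then $bD_i\le M\le bH$, and $\psi_*(V+M)$ is free over $S$. After adding to $V$ the pullback of an ample divisor on $S$, we may assume that it is free. So there is $s$ with $\dv s+V+M\ge0$ and $v(s)=-v(\psi_*(V+M))$.

The inequalities for the coefficients $\gamma$ in Lemma \ref{integral} also hold on $X'$, because $\psi$ is an isomorphism in codimension one. Hence
\[ v(s)\ge\min_j\frac{v(c_j)}{j}\ge-v(\psi_*V)-b\,v(\psi_*E)-b\sum_t|v(u_t)| . \]
Cancelling $v(\psi_*V)$ and dividing by $b$, we obtain
\[ v(\psi_*D_i)\le v(\psi_*E)+\sum_t|v(u_t)| . \]
Here $E$ and the $u_t$ do not depend on $\psi$ or $v$, and $E$ is bounded by induction. So $D_i$ is bounded.

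Finally, every $\LL_i$-vertical prime divisor is a component of an effective divisor linearly equivalent to $m(D_1+\dots+D_i)+V'$, with $V'$ vertical over $S$. It is therefore bounded.
\end{proof}

Every prime divisor which is vertical over $S$ is a component of an effective pullback from $S$. So there are finitely many vertical prime divisors whose nonnegative combinations give all vertical classes in $N^1(X/S)$. List them together with the $D_i$ as $B_1,\dots,B_N$, and put
\[ \mathcal N_\psi=\Big\{a\in\RR^N_{\ge0}\ \Big|\ \sum a_i\psi_*B_i\text{ is nef}\Big\}. \]

\begin{proposition}\label{finite}
Let $\mathfrak M'\subset\mathfrak M$ consist either of the models $g\colon X\dashrightarrow X$ with $g\in G_0$ or, if $\Delta=0$, of the models with $X'$ smooth. Then $\mathfrak M'$ is finite up to equivalence, and $\mathcal N_\psi$ is rational polyhedral for each $\psi\in\mathfrak M'$.
\end{proposition}

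\begin{proof}
We check the hypotheses of Corollary \ref{adm} for the divisors $\psi_*B_i$, with $\varepsilon$ and $m$ independent of $\psi$.

If $X'$ is smooth, take $m=1$. For a closed point $x\in X'$ we have $A(\ord_x)=n$. So Proposition \ref{bound} bounds the multiplicities of the $\psi_*B_i$. A $\QQ$-divisor with multiplicities less than $1$ on a smooth variety gives a sharply $F$-pure pair, which yields $\varepsilon$.

If $\psi\in G_0$, then $\varepsilon$ comes from Proposition \ref{bound} and Lemma \ref{unif} (2). To find $m$, let $W\to X$ be a projective alteration with $W$ smooth. By the negativity lemma, $N^1(X/S)$ embeds in the quotient of $N^1(W/S)$ by the exceptional classes. Weil divisors on $X$ map into the image of $\Pic W$. So their classes form a lattice, and one $m$ works for all Weil divisors on $X$.

Thus all the $\mathcal N_\psi$ are $c$-admissible for one $c$. If $\mathcal N_\psi\subset\mathcal N_{\psi'}$, then some class is ample on the first model and nef on the second, so the models are equivalent. Now apply Lemma \ref{mac}.
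\end{proof}

\begin{proof}[Proof of Theorem \ref{cone}]
Choose a finitely generated field $k_0\subset k$ over which $f$, $\Delta$ and a set of divisors spanning $N^1(X/S)$ are defined. The generic fibre of the descended fibration lives over a finitely generated field. It is klt, because strong $F$-regularity descends along faithfully flat maps. So Theorem \ref{generic} applies to it.

Extend scalars, and take closures of effective representatives. We obtain effective divisors $D_i$ on $X$, semi-ample on $Y$, with the following property. Every rational class which is ample on $Y$ contains a $\QQ$-divisor $L$ such that
\begin{equation}\label{cover}
g^*(L|_Y)\sim_\QQ\sum a_iD_i|_Y\quad\text{for some $g\in G$ and $a_i\in\QQ_{\ge0}$.}
\end{equation}
After adding the translates of the $D_i$ by coset representatives, we may take $g\in G_0$.

If $L$ is ample, then \eqref{cover} shows that the model $g$ lies in $\mathfrak M$, and that the class of $L$ lies in the image of $\mathcal N_g$ in $N^1(X/S)$. By Proposition \ref{finite}, these $g$ form finitely many cosets under $\Aut(X/S,\Delta)$. Let $\Pi\subset\Nef^e(X/S)$ be the rational polyhedral cone generated by the images of the $\mathcal N_g$, for a set of representatives. Its translates contain every rational ample class. So the image of $\Aut(X/S,\Delta)$ is of polyhedral type on the ample cone $C$. By Theorem \ref{loo} it has a rational polyhedral fundamental domain in $C^+$, and $C^+\subset\Nef^e(X/S)$.

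Conversely, apply Corollary \ref{adm} and Lemma \ref{mac} to the components of an effective nef $\RR$-divisor. They show that its class lies in a rational polyhedral cone of nef classes. Hence $C^+=\Nef^e(X/S)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finiteness}]
The image is finitely presented by Theorem \ref{loo}. The kernel embeds in the group of automorphisms of $Y$ fixing an ample class, which is finite for a K3 surface or an Enriques surface.
\end{proof}

\begin{proof}[Proof of Theorem \ref{models}]
Let $f\colon X\to S$ be the contraction defined by $K_X$. It is a Calabi--Yau fibration of relative dimension at most two. Let $\psi\colon X\dashrightarrow X'$ be birational, with $X'$ smooth and projective and $K_{X'}$ nef. By the negativity lemma, $\psi$ is crepant and an isomorphism in codimension one. So $X'$ maps to $S$, and $\psi$ is a model.

The generic fibres have dimension at most two, so $\psi$ restricts to an isomorphism between them. Hence the transform of an ample class of $X'$ is ample on $Y$. By \eqref{cover}, we have $\psi g\in\mathfrak M$ for some $g\in G_0$. Proposition \ref{finite} completes the proof.
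\end{proof}

\end{document}
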